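# Secure Degrees of Freedom of Arbitrary Relay Networks with a Wiretapped Last Hop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a relay network of arbitrary topology whose last hop is a Gaussian fading multiple access channel from $M$ relays to a single-antenna destination. An eavesdropper overhears this hop. The network that feeds the relays may contain noiseless links, multi-antenna Gaussian links and cycles, and every node may have a message and generate artificial noise. We determine the secure degrees of freedom region in two cases: a single-antenna eavesdropper whose channel is known, and an eavesdropper with any number of antennas whose channel is unknown. In both cases the region is described by linear cut constraints on one message rate and one noise rate per node. As special cases, we close the gap left by Lee, Zhao and Khisti for the diamond-wiretap channel with $M$ relays and settle their question on conferencing relays.

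The converse divides the randomness in the relay signals among the nodes that created it. Against an unknown channel, it also identifies a coarse description of the relay signals that the eavesdropper necessarily learns. For achievability, messages and noise are carried by one generic linear network code. The relays then cancel a chosen subspace of noise at the destination while the remaining noise masks the messages at the eavesdropper.

## I. Introduction

The secrecy capacity of a point-to-point wiretap channel has been known since the work of Wyner [1] and Csiszár and Körner [2]. For networks, much less is known. Without secrecy, the max-flow min-cut principle gives the capacity of wired multicast networks [3] and approximates that of Gaussian relay networks [4]. With secrecy, one must also decide where to generate noise and where to cancel it. Perron, Diggavi and Telatar [5] gave upper and lower bounds for arbitrary networks with noise-inserting relays. Some restriction is needed for an exact answer: if every node can generate randomness and any single link may be tapped, the problem is already as hard as multiple-unicast network coding [6].

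The secure degrees of freedom (d.o.f.) have proved more tractable. Xie and Ulukus found them for the wiretap channel with helpers and the multiple access wiretap channel [7], [8]. Mukherjee, Xie and Ulukus [9] removed the assumption that the eavesdropper's channel state information (CSI) is available, using the aligned image sets method of Davoodi and Jafar [10]. Multi-antenna versions were studied in [11]. There the matching converse is restricted to linear codes when the eavesdropper has more antennas than the destination. These models have one hop and independent transmitters. Layered networks in which two destinations eavesdrop on each other were treated in [12].

Lee, Zhao and Khisti [13] considered a two-hop network with an external eavesdropper. In their diamond-wiretap channel, a source has a separate link to each relay, and the hop from the relays to the destination is overheard. They solved the case of two relays. For $M$ relays with equal links, they solved the case with no eavesdropper's CSI and gave bounds that do not meet for the case with full CSI. They also asked about relays that can conference. Later work allowed some source links to be tapped [14], or optimized amplify-and-forward relaying in layered networks [15]. To our knowledge, the secure d.o.f. has not been determined for a general network feeding the relays.

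In this paper, we replace the first hop of [13] by an arbitrary network, which we call the backhaul, and we determine the entire secure d.o.f. region. Noise created at an intermediate node can now reach several relays, be coded with messages on the way, and compete with them for capacity. Nevertheless, a code can be summarized by one number per node, the rate of the noise that the node contributes. The backhaul enters the answer only through its cut function.

The converse builds on the trade-off between message rate and individual randomness in [7], [13]. We split the entropy of the relay signals among the nodes by the chain rule, a device familiar from converses for secret key generation [16]. For a multi-antenna eavesdropper, we sharpen the aligned image sets argument so that it identifies what the eavesdropper learns. The resulting converse holds for all codes. The achievability proofs in [13] time-share among schemes designed for particular corner points. We instead give one scheme for each CSI model, valid for every backhaul. Both schemes use artificial noise [17], and they contain the ideas of noise alignment [7], [9] and computation for jamming [13] as special cases.

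Section II defines the model and Section III states the results. Sections IV and V contain the converse and achievability proofs. Section VI treats fixed channel gains, and Section VII concludes.

## II. System Model

Let $V$ be a finite set of nodes, and let $T=[1:M]\subseteq V$, with $M\ge2$, be the set of relays. The destination and the eavesdropper are not in $V$. We write $S^c=V\setminus S$ and $x(S)=\sum_{v\in S}x_v$. Logarithms are binary, and $\psi=\frac12\log P$.

The nodes communicate over a backhaul that neither the destination nor the eavesdropper observes. It has two parts, either of which may be absent.

- There are directed noiseless links $e$ of capacities $C_e$, where $C_e/\psi\to\alpha_e<\infty$ as $P\to\infty$.
- There is a full-duplex Gaussian network. Node $v$ receives $\sum_uF_{vu}X'_u(t)$ plus independent standard Gaussian noise, where the $F_{vu}$ are arbitrary fixed real matrices.

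Let $F_S$ be the channel matrix from the transmit antennas of $S$ to the receive antennas of $S^c$. The cut function of the backhaul is

$$c(S)=\sum_{e\text{ from }S\text{ to }S^c}\alpha_e+\operatorname{rank}F_S. \tag{1}$$

It is nonnegative and submodular, and $c(V)=0$.

On the last hop, each relay has one antenna. The destination and an eavesdropper with $E$ antennas receive, respectively,

$$Y_1(t)=\sum_{k\in T}h_k(t)X_k(t)+N_1(t),\qquad Y_2(t)=\sum_{k\in T}g_k(t)X_k(t)+N_2(t). \tag{2}$$

Here $g_k(t)\in\mathbb R^E$, and the noises are independent standard Gaussian. The gains $(\mathbf h(t),\mathbf g(t))$ are i.i.d. over time and have a joint density. The conditional density of $\mathbf g(t)$ given $\mathbf h(t)$ is bounded, and every gain has magnitude in $[1/L,L]$ for some finite $L$.

The eavesdropper knows all gains. In the case with *full CSI*, the relays and the destination learn $(\mathbf h(t),\mathbf g(t))$ at time $t$. In the case with *no eavesdropper's CSI*, they learn only $\mathbf h(t)$. The other nodes know neither.

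Node $v$ has a uniform message $W_v$ of rate $R_v\ge0$ and unlimited private randomness $U_v$. All of these are independent of one another and of the channel. In a code of length $n$, the nodes first run an interactive protocol on the backhaul. It has a fixed finite schedule, uses the Gaussian network $n$ times, and sends at most $nC_e$ bits over link $e$. The relays then use (2) $n$ times. Every transmit antenna has expected average power at most $P$.

Write $W=(W_v)_{v\in V}$. A rate tuple is achievable if there are codes for which the destination recovers $W$ with vanishing error probability and $\frac1nI(W;Y_2^n\mid\mathbf h^n,\mathbf g^n)\to0$. The *secure d.o.f. region* is the closure of the set of limits $d=\lim_{P\to\infty}(R_v/\psi)_{v\in V}$ of achievable tuples. When only a source $s$ has a message, we write $d_s$ for its largest secure d.o.f.

## III. Main Results

**Theorem 1.** *Let $E=1$. With full CSI, a vector $d\ge0$ is in the secure d.o.f. region if and only if $d(V)\le1$ and there is a vector $b\in\mathbb R_+^V$ such that, for all $S\subseteq V$,*

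$$d(S)+b(S)\le c(S)\qquad\text{if } S\cap T=\emptyset, \tag{3}$$

$$b(S)\le c(S)+1-d(V)\qquad\text{if } |S\cap T|=1, \tag{4}$$

$$d(S)\le c(S)+b(S^c)\qquad\text{if } |S\cap T|=1. \tag{5}$$

**Theorem 2.** *Let $1\le E<M$. With no eavesdropper's CSI, a vector $d\ge0$ is in the secure d.o.f. region if and only if $d(V)\le1$ and there is a vector $b\in\mathbb R_+^V$ that satisfies (3) and*

$$b(S)\le c(S)+|S\cap T|-d(V)\qquad\text{if } S\cap T\ne\emptyset, \tag{6}$$

$$b(V)\ge E. \tag{7}$$

*If $E\ge M$, the region is $\{0\}$.*

The number $b_v$ is the d.o.f. of the noise contributed by node $v$. Condition (3) says that the messages and the noise must reach the relays. Noise known to only one relay cannot be canceled over the air, so it must fit into the $1-d(V)$ dimensions left free at the destination. This is (4) and (6). Likewise, anything known to only one relay cannot be zero-forced at the eavesdropper, so it must be covered by noise. This is (5). Without the eavesdropper's CSI, the noise must fill all of the eavesdropper's antennas, which is (7).

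For a backhaul of noiseless links, these conditions are equivalent to the existence of ordinary flows into the relays. Theorem 1 asks for two flows for each relay $k$. One carries $b$, with relay $k$ absorbing at most $1-d(V)$. The other carries $d+b$, with relay $k$ absorbing at most $b(V)$. Each flow may use the full link capacities, because network coding serves all of them at once. Theorem 2 similarly asks for $M+1$ flows. Thus both regions are given by linear programs of polynomial size.

With no backhaul and $V=T$, Theorem 1 gives $d_k\le(M-1)(1-d(V))$ for all $k$, which is the polytope of [8]. Theorem 2 gives $d(V)\le(M-E)/M$, which for $E=1$ is the result of [9]. We now evaluate two multi-hop examples.

**Corollary 1.** *Let $E=1$, and let a source $s$ have a link of d.o.f. $\alpha_k$ to relay $k$. Let the relays be joined by arbitrary directed links of total d.o.f. $\gamma$. Put $\alpha_\Sigma=\sum_k\alpha_k$ and $\alpha_{\max}=\max_k\alpha_k$. With full CSI,*

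$$d_s=\min\Big\{1,\ \alpha_\Sigma,\ \frac{\alpha_\Sigma-\alpha_{\max}+\gamma+M-1}{M}\Big\}. \tag{8}$$

*With no eavesdropper's CSI, $d_s$ is the minimum of (8) and $(\alpha_\Sigma+\gamma+M-1)/(M+1)$.*

*Proof.* Let $d$ be the d.o.f. of the source, and let $\gamma_k$ be the total d.o.f. of the links leaving relay $k$. Conditions (3) and (4) read

$$d+b_s\le\alpha_\Sigma,\qquad b_k\le\gamma_k+1-d,\qquad b_s+b_k\le\alpha_\Sigma-\alpha_k+\gamma_k+1-d.$$

Condition (5) reads $d\le\alpha_\Sigma-\alpha_k+\gamma_k+\sum_{j\ne k}b_j$. The best choice is $b_s=0$ and $b_k=\gamma_k+1-d$, which gives (8).

In Theorem 2, we may reduce $b$ until $b(V)=1$, so the sets with $|S\cap T|\ge2$ impose no constraint. The remaining constraints allow $b(V)$ to be as large as $\min\{\alpha_\Sigma-d,\alpha_\Sigma-\alpha_{\max}\}+\gamma+M(1-d)$ and no larger. Requiring this to be at least one gives the second claim. ∎

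For $\gamma=0$, Corollary 1 contains Theorems 1, 2 and 6 of [13], and it shows that the upper bound in Theorem 5 of [13] is tight. It also shows that only the total capacity of the conferencing links matters, however they are arranged.

**Corollary 2.** *Suppose that a source with $N\ge1$ antennas reaches the relays through a Gaussian broadcast channel. Each relay has one receive antenna, and every submatrix of the channel has full rank. With no eavesdropper's CSI and $E<M$,*

$$d_s=\min\Big\{1,\ \frac{N+M-E}{M+1}\Big\}.$$

*Proof.* The singleton cuts give $b_s\le N-d$ and $b_k\le1-d$, so (7) gives the upper bound. For achievability, take $b_k=1-d$ and $b_s=\min\{N-d,(M-1)d\}$. Since $c(\{s\}\cup K)=\min\{N,M-|K|\}$ for $K\subseteq T$, conditions (3) and (6) hold. Also $b(V)=\min\{N+M-(M+1)d,\,M-d\}\ge E$ at the stated value of $d$. ∎

**Remark 1.** Our schemes achieve strong secrecy, meaning that $I(W;Y_2^n\mid\mathbf h^n,\mathbf g^n)\to0$. The converses remain valid if every node knows in advance the CSI that is available to the relays.

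## IV. Converse

In this section, all entropies and mutual informations are conditioned on $(\mathbf h^n,\mathbf g^n)$, and we omit the superscript $n$. The constants in $O(\cdot)$ do not depend on $P$ or on the code. We write $A\lesssim B$ if $\limsup_{n\to\infty}(A-B)/n\le o(\log P)$.

We first pass to integer signals, as in [9], [10]. Let $J=\lceil\psi\rceil$, and define

$$\bar X_k(t)=\lfloor X_k(t)\rfloor\bmod2^J,\qquad \bar Y_1(t)=\Big\lfloor\sum_kh_k(t)\bar X_k(t)\Big\rfloor,\qquad \bar Y_2(t)=\Big\lfloor\sum_kg_k(t)\bar X_k(t)\Big\rfloor.$$

By the power constraint, the overflow $\hat X=(\lfloor2^{-J}X_k(t)\rfloor)_{k,t}$ has entropy $O(n)$. Given $\hat X$, the difference $Y_i-\bar Y_i$ is the sum of a known term, a bounded term and the Gaussian noise $N_i$. Hence $I(W;Y_1\mid\bar Y_1,\hat X)=O(n)$ and $H(\bar Y_2\mid Y_2,\hat X)=O(n)$. Fano's inequality and the secrecy condition now give

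$$H(W\mid\bar Y_1)\lesssim0,\qquad I(W;\bar Y_2)\lesssim0. \tag{9}$$

Since the gains are bounded away from zero, for every relay $k$ and $i=1,2$,

$$H(\bar X_k\mid\bar X_{T\setminus\{k\}},\bar Y_i)=O(n). \tag{10}$$

Next we represent the backhaul noise as private randomness, using the layered dithering of [18]. Let $\Xi$ be twice a chi variable with three degrees of freedom, and let $\Xi'$ be independent and uniform on $[-\frac12,\frac12]$. Then $\Xi\,\Xi'$ is standard Gaussian. If $a$ is the noiseless signal at a receive antenna, let $j$ be the integer nearest to $a/\Xi+\Xi'$. Then $\Xi(j-\Xi')$ equals $a$ plus an independent standard Gaussian variable.

We generate every backhaul output in this way and include the pairs $(\Xi,\Xi')$ in the randomness $U_v$ of the receiving node. This does not change the behavior of the code. It makes $\bar X$ a function of $(W,U)$ and the CSI.

**Lemma 1.** *For every $S\subseteq V$, we have $H(\bar X_{T\setminus S}\mid W_{S^c},U_{S^c})\lesssim n\psi\,c(S)$.*

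*Proof.* Given $(W_{S^c},U_{S^c})$, all signals in $S^c$ are determined by the symbols on the links leaving $S$ and the integers $j$ at the receive antennas of $S^c$. We apply the chain rule to these variables in time order. Link $e$ contributes at most $nC_e$.

At use $t$ of the Gaussian network, the signals transmitted by $S^c$ are determined by the past. If we are also given $\lfloor F_SX'_S(t)\rfloor$, each integer $j$ has at most $2+1/\Xi$ possible values, and $\mathbb E\log(2+1/\Xi)<\infty$. By considering a basis of the rows of $F_S$, we get

$$H(\lfloor F_SX'_S(t)\rfloor)\le\tfrac12\operatorname{rank}F_S\cdot\log\big(1+\mathbb E\|X'_S(t)\|^2\big)+O(1).$$

Summing over $t$ and using Jensen's inequality proves the lemma. ∎

Order the nodes arbitrarily, and define the contribution of node $v$ to the noise by

$$\beta_v=I(U_v;\bar X\mid W,U_{<v}).$$

By the chain rule, $\beta(V)=H(\bar X\mid W)$.

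**Lemma 2.** *Let $S\subseteq V$ and $K=S\cap T$. Then*

$$\beta(S)\lesssim n\psi\,c(S)+H(\bar X_K\mid\bar X_{T\setminus K},W), \tag{11}$$

$$nR(S)+\beta(S)\lesssim n\psi\,c(S)+H(\bar X_K\mid\bar X_{T\setminus K}). \tag{12}$$

*Proof.* The variable $U_v$ is independent of $W$ and the other $U_u$. Conditioning on more of the other $U_u$ can therefore only increase $\beta_v$. Adding $U_{S^c}$ to the conditioning for each $v\in S$ gives

$$\beta(S)\le I(U_S;\bar X\mid W,U_{S^c})=H(\bar X\mid W,U_{S^c}).$$

By (9), we also have $nR(S)\lesssim I(W_S;\bar X\mid W_{S^c},U_{S^c})$. Adding the two inequalities gives

$$nR(S)+\beta(S)\lesssim H(\bar X\mid W_{S^c},U_{S^c}).$$

In each of the two displays, split $\bar X$ into $\bar X_{T\setminus K}$ and $\bar X_K$, and apply Lemma 1 to the first part. ∎

Below, we divide by $n\psi$ and let $n\to\infty$ and then $P\to\infty$. All normalized quantities are bounded, so we may take these limits along subsequences on which they converge.

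### A. Proof for the converse part of Theorem 1

Let $b_v$ be the limit of $\beta_v/(n\psi)$. Inequality (12) with $K=\emptyset$ gives (3). By (9),

$$0\le H(\bar Y_1\mid W)=H(\bar Y_1)-I(W;\bar Y_1)\lesssim n\psi-nR(V).$$

In particular, $d(V)\le1$.

Now let $K=\{k\}$. By (10), the last term of (11) is at most $H(\bar Y_1\mid W)+O(n)$, which proves (4). By (10) and (9), the last term of (12) satisfies

$$H(\bar X_k\mid\bar X_{T\setminus\{k\}})\lesssim H(\bar Y_2)\lesssim H(\bar Y_2\mid W)\le H(\bar X\mid W)=\beta(V).$$

Thus $d(S)+b(S)\le c(S)+b(V)$, which is (5). ∎

### B. Proof for the converse part of Theorem 2

The inequality $H(\bar Y_1)\lesssim H(\bar Y_2)$ from [10] does not exploit the additional antennas of the eavesdropper. We prove a more detailed statement, starting from the same bound on the probability that two inputs align.

A *shape* is a vector $\ell\in[0:J]^n$, and we write $|\ell|=\sum_t\ell_t$. A *box* of shape $\ell$ is a set of integer arrays $x=(x_k(t))$ on which all the indices $\lfloor2^{-\ell_t}x_k(t)\rfloor$ have prescribed values.

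**Lemma 3.** *Suppose that $\bar X$ is independent of $\mathbf g^n$ given $\mathbf h^n$. There is a shape $\ell$, which is a function of $(\bar X,\mathbf h^n)$, with the following property. Put $Q_k=(\lfloor2^{-\ell_t}\bar X_k(t)\rfloor)_{t\le n}$, $Q=(\ell,Q_1,\dots,Q_M)$ and $\Lambda=\mathbb E|\ell|$. Then*

$$H(\bar Y_2)\ge H(Q)+E\Lambda-O(n\log\log P).$$

*Proof.* Fix $\mathbf h^n$, and let $p$ be the distribution of $\bar X$. Call a box *near* $x$ if each of its indices differs by at most one from the corresponding index of $x$. There are at most $3^{Mn}$ such boxes of each shape. Define

$$p^*(x)=\max\{p(B)\,2^{-E|\ell|}: B\text{ is a box near }x,\text{ of any shape }\ell\}.$$

Let $B(x)$ be a maximizing box, and let $\ell(x)$ be its shape.

Given two inputs $x$ and $x'$, let $\ell_t\ge0$ be the least integer with $\|x(t)-x'(t)\|_\infty\le2^{\ell_t}$. Then $x'$ lies in a box of shape $\ell$ near $x$. If the two inputs give the same value of $\bar Y_2(t)$, every coordinate of $\sum_kg_k(t)(x_k(t)-x'_k(t))$ is less than one in magnitude. The gains are bounded and have a bounded conditional density, so this event has probability at most $C2^{-E\ell_t}$ for a constant $C$. These events are independent over $t$. Summing over shapes and boxes gives

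$$\sum_{x'}p(x')\Pr\{x\text{ and }x'\text{ give the same }\bar Y_2\}\le\big(3^MC(J+1)\big)^np^*(x).$$

Jensen's inequality, applied to the average over $\mathbf g^n$, yields

$$H(\bar Y_2)\ge-\mathbb E\log p^*(\bar X)-O(n\log J)=-\mathbb E\log p(B(\bar X))+E\Lambda-O(n\log J).$$

The boxes of each shape form a partition, so $p(B)/(J+1)^n$ is a probability distribution on all boxes. Therefore

$$H(B(\bar X))\le-\mathbb E\log p(B(\bar X))+n\log(J+1).$$

Finally, $B(\bar X)$ determines $Q$ up to $3^{Mn}$ possibilities. Combining these facts and averaging over $\mathbf h^n$ proves the lemma. ∎

Given $Q$, each $\bar X_k(t)$ lies in a known interval of length $2^{\ell_t}$. Hence

$$H(\bar X_k\mid Q)\le\Lambda,\qquad H(\bar Y_1\mid Q)\lesssim\Lambda,\qquad H(\bar Y_2\mid Q)\lesssim E\Lambda. \tag{13}$$

Together with Lemma 3, the last inequality shows that

$$H(Q\mid\bar Y_2)=H(Q)+H(\bar Y_2\mid Q)-H(\bar Y_2)\lesssim0.$$

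Thus the eavesdropper learns $Q$, and (9) implies $I(W;\bar Y_2,Q)\lesssim0$. Lemma 3 also gives $H(\bar Y_2\mid Q)\ge H(\bar Y_2)-H(Q)\gtrsim E\Lambda$. It follows that

$$H(\bar X\mid W,Q)\ge H(\bar Y_2\mid Q)-I(W;\bar Y_2\mid Q)\gtrsim E\Lambda, \tag{14}$$

$$H(\bar Y_1\mid W,Q)=H(\bar Y_1\mid Q)-I(W;\bar Y_1\mid Q)\lesssim\Lambda-nR(V). \tag{15}$$

For nonempty $K\subseteq T$, we can describe $\bar X_K$ by describing all but one of its components and then $\bar Y_1$. By (10), (13) and (15),

$$H(\bar X_K\mid\bar X_{T\setminus K},W,Q)\lesssim|K|\Lambda-nR(V). \tag{16}$$

We now subtract from $\beta$ the randomness contained in $Q$. Put $\zeta_k=H(Q_k\mid Q_{<k},\ell,W)$ for $k\in T$, and $\zeta_v=0$ for $v\notin T$. We have $H(\ell)\le n\log(J+1)\lesssim0$, and $Q_{T\setminus K}$ is a function of $(\bar X_{T\setminus K},\ell)$. Therefore

$$H(Q\mid\bar X_{T\setminus K},W)\lesssim H(Q_K\mid Q_{T\setminus K},\ell,W)\le\zeta(K).$$

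With (11) and (16), this shows that whenever $K=S\cap T$ is nonempty,

$$\beta(S)-\zeta(S)\lesssim n\psi\,c(S)+|K|\Lambda-nR(V).$$

On the other hand, (14) gives

$$\beta(V)-\zeta(V)\ge H(\bar X\mid W,\ell)-H(Q\mid W,\ell)=H(\bar X\mid W,Q)\gtrsim E\Lambda.$$

Let $b_v$ be the limit of $(\beta_v-\zeta_v)/(n\psi)$, and let $\tau\le1$ be the limit of $\Lambda/(n\psi)$. Then $d(V)\le\tau$ by (15), condition (3) holds by (12), and

$$b(S)\le c(S)+|S\cap T|\tau-d(V)\quad\text{if }S\cap T\neq\emptyset,\qquad b(V)\ge E\tau.$$

Taking $S=V$ gives $d(V)\le(M-E)\tau$, which settles the case $E\ge M$. If $E<M$, add $1-\tau$ to $b_k$ for every relay $k$. The resulting vector satisfies (3), (6) and (7), and it is nonnegative outside $T$.

It remains to remove negative coordinates. The vectors with the properties just listed form a compact set. Choose one whose negative parts have the least sum, and suppose that $b_k<0$ for some relay $k$.

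If no set containing $k$ is tight in (6), we can increase $b_k$, which is a contradiction. Otherwise, by submodularity, the tight sets containing $k$ are closed under intersection. Let $S$ be the smallest of them. The right side of (6) is nonnegative, so some $v\in S$ has $b_v>0$. Move a small amount from $b_v$ to $b_k$. Every tight set containing $k$ also contains $v$, so all constraints still hold. This is again a contradiction. Hence $b\ge0$. ∎

## V. Achievability

Both schemes begin by sending generic linear combinations of the message and noise symbols through the backhaul. They differ in what the relays do next.

- **Scheme 1 (full CSI).** We choose two subspaces of the symbol space. One consists of noise and is canceled at the destination. The other is complementary to the noise and is canceled at the eavesdropper. The main task is to show that the destination loses nothing else.
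- **Scheme 2 (no eavesdropper's CSI).** The relays form shares of the messages such that the noise cancels in the relevant coordinates of their sum. They spread the shares over time so that the noise fills the eavesdropper's signal space.

We first establish three common ingredients. The first is an outer code, obtained by random binning as in [19].

**Lemma 4.** *Let $q$ be prime, and let the $w_v$ be independent and uniform on $\mathbb F_q^{D_v}$. Consider a memoryless channel from $w=(w_v)$ to $(Y_1,Y_2)$ with $H(w\mid Y_1)\le\epsilon$ and $I(w;Y_2)\le\epsilon$, where $\epsilon>0$. Suppose that $D_v\log q>4\epsilon$ whenever $D_v>0$. Then separate encoders achieve the rates $(D_v\log q-4\epsilon)^+$ with strong secrecy.*

*Proof.* Use the channel $N$ times with i.i.d. inputs, and ignore the nodes with $D_v=0$. Apply an independent uniformly random surjective linear map to each $w_v^N$. Split its output into a message $W_v$ of rate $D_v\log q-4\epsilon+o(1)$ and a syndrome $\sigma_v$ of rate $2\epsilon+o(1)$.

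For every nonempty $S$, we have $H(w_S\mid Y_1,w_{S^c})\le\epsilon$. By the Slepian–Wolf theorem, $(Y_1^N,\sigma)$ determines $w^N$ with vanishing error probability.

We also have $H(w_v\mid Y_2,w_{V\setminus\{v\}})\ge D_v\log q-\epsilon$. By the leftover hash lemma, $(W_v,\sigma_v)$ is exponentially close in total variation to being independent of $(Y_2^N,w^N_{V\setminus\{v\}})$. Hence, on average over the maps,

$$I(W;Y_2^N\mid\sigma)\le\sum_vI(W_v,\sigma_v;Y_2^N,w^N_{V\setminus\{v\}})\to0.$$

Fix maps and a value of $\sigma$ for which both the error probability and the leakage vanish. Given $\sigma$, the messages are independent and uniform. Node $v$ encodes by drawing $w_v^N$ uniformly from the coset specified by $(W_v,\sigma_v)$. ∎

Next we construct the backhaul code. Fix $d,b\in\mathbb R_+^V$, a number $\theta\in(0,1)$ and an integer $\kappa\ge1$. For a large integer $\mu$, give node $v$

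$$D_v=\lfloor\theta\mu d_v\rfloor\text{ message symbols}\quad\text{and}\quad\lfloor\theta\mu b_v\rfloor+\kappa\mathbf 1\{v\in T\}\text{ noise symbols}.$$

All symbols are independent and uniform on $[0:q-1]$, where $q\in[P^{\theta/2},2P^{\theta/2}]$ is prime. Collect them in a vector $\omega=(w,u)$ of the real space $\Omega=\Omega_W\oplus\Omega_U$. Put $D=\dim\Omega_W$, $\eta=\dim\Omega_U$ and $r=\max\{\mu,\dim\Omega\}$.

We say that $a\in\mathbb R_+^V$ *fits* $x\in[0,\infty]^T$ if $a(S)\le c(S)+x(S\cap T)$ for all $S\subseteq V$. An error is called *bounded* if its second moment is bounded uniformly in $\omega$ and $P$.

**Lemma 5.** *For arbitrarily large $\mu$, there are linear maps $A_k:\Omega\to\mathbb R^r$, independent of $P$, with the following properties.*

1. *For large $P$, a backhaul protocol of length $\mu$ gives relay $k$ the vector $A_k\omega$ up to a bounded error.*
2. *Let $A^x$ consist of the first $\min\{r,\lceil\theta\mu x_k\rceil+\kappa\}$ rows of each $A_k$. If $d+b$ fits $x$, then $A^x$ is injective on $\Omega$. If $b$ fits $x$, then $A^x$ is injective on $\Omega_U$.*

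*Proof.* We use the max-flow min-cut theorem for layered linear networks [4], in the form that holds over every field [20]. Suppose that consecutive layers are joined by fixed matrices and that each node applies a matrix of independent indeterminates to its inputs. Then the rank of the end-to-end map is the minimum, over all cuts, of the sum of the ranks of the submatrices crossing the cut.

Choose $\nu$ with $\nu-|V|\ge\sqrt\theta\,\nu$, and let $\mu=\nu\lambda$ with $\lambda$ large. Take copies of $V$ in layers $0,\dots,\nu$. Join consecutive layers by $\lambda$ noiseless uses of the Gaussian network and by $\lfloor\lambda\alpha_e\rfloor$ scalar links for each $e$. To represent memory, also join each node to its next copy by $\dim\Omega$ scalar links. The symbols enter at layer $0$, and relay $k$ outputs $A_k\omega$ at layer $\nu$.

Let $a$ be $d+b$ or $b$, and suppose that $a$ fits $x$. Let $\hat a_v$ be the corresponding number of symbols at $v$, and let $\hat x_k=\lceil\theta\mu x_k\rceil+\kappa$. Then

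$$\hat a(S)\le\theta\mu\,c(S)+\hat x(S\cap T)\qquad\text{for all }S. \tag{17}$$

A cut is given by the sets $S_0,\dots,S_\nu$ of nodes on its input side. If it crosses a memory connection or all $r$ outputs of a relay, its value is at least $\dim\Omega$. Otherwise $S_0\subseteq\dots\subseteq S_\nu$, so $S_{i-1}=S_i$ for at least $\nu-|V|$ values of $i$. For large $\lambda$, each such step contributes at least $\sqrt\theta\,\lambda\,c(S_i)$. Among these repeated sets, let $S$ minimize $c$. By (17), the value of the cut is at least

$$\hat a(S^c)+\theta\mu\,c(S)+\hat x(S\cap T)\ge\hat a(V).$$

Thus $A^x$ has a nonzero minor of the required size. There are only finitely many matrices $A^x$, so one integer choice of the indeterminates works for all of them.

To implement this code, the nodes send their linear combinations directly over the Gaussian network. Their powers are $O(q^2)=o(P)$. Over a noiseless link, they send the nearest integer in an interval of length $O(q)$ that contains every possible error-free value. This takes at most $\mu\alpha_e(\theta\psi+O(1))\le\mu C_e$ bits when $P$ is large. There are finitely many operations with fixed coefficients, so the accumulated error is bounded. ∎

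After running this protocol, the relays transmit for $m\le\mu$ slots. Each sends linear functions of its vector, with bounded coefficients that depend on the available CSI. The power constraint holds for large $P$. The outputs are $\mathbf H\omega$ at the destination and $\mathbf G\omega$ at the eavesdropper, up to bounded errors, where $\mathbf H$ and $\mathbf G$ depend on the gains.

**Lemma 6.** *If $\ker\mathbf H\subseteq\Omega_U$ and $\mathbf G\Omega_U=\mathbf G\Omega$ almost surely, then $(\theta D_v/\mu)_{v\in V}$ is in the secure d.o.f. region.*

*Proof.* Fix gains for which both conditions hold. A linear function of $Y_1$ equals $w$ up to a bounded error, so $H(w\mid Y_1)=O(1)$.

There is a matrix $C$ such that $\mathbf G(w,u)=\mathbf G(0,u+Cw)$. Put $u'=u+\lfloor Cw\rfloor$. This vector takes $O(q^\eta)$ values, so $I(w;u')=H(u')-H(u)=O(1)$. The difference $Y_2-\mathbf G(0,u')$ is a bounded error, so

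$$I(w;Y_2\mid u')\le h\big(Y_2-\mathbf G(0,u')\big)-h(N_2)=O(1).$$

Hence $I(w;Y_2)=O(1)$.

These constants depend on the gains, but both quantities are always at most $H(w)=O(\log P)$. By dominated convergence, their averages over the gains are $o(\log P)$. Now apply Lemma 4 to independent repetitions of the scheme, including each receiver's CSI in its output. ∎

Letting $\mu\to\infty$ and then $\theta\to1$ makes $\theta D_v/\mu$ tend to $d_v$. It therefore suffices to meet the hypotheses of Lemma 6 for large $\mu$.

### A. Proof for the achievability part of Theorem 1

The following algebraic lemma provides the beamformer for Scheme 1. Let $\mathcal Z=\mathcal Z_1\oplus\dots\oplus\mathcal Z_M$ be a finite-dimensional real vector space. For $\delta=(\delta_1,\dots,\delta_M)$, let $\Delta(\delta)$ be the operator that multiplies $\mathcal Z_k$ by $\delta_k$.

**Lemma 7.** *Let $\Omega_U\subseteq\Omega\subseteq\mathcal Z$ be subspaces, let $\eta=\dim\Omega_U$, and let $1\le\rho\le\eta$ be an integer. Suppose that for every $k$,*

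$$\dim(\Omega\cap\mathcal Z_k)\le\eta,\qquad\dim(\Omega_U\cap\mathcal Z_k)\le\rho. \tag{18}$$

*Then there are a subspace $\mathcal K_1\subseteq\Omega_U$ of dimension $\eta-\rho$, a complement $\mathcal K_2$ of $\Omega_U$ in $\Omega$, and a linear functional $\varphi_\delta$ on $\mathcal Z$ with coefficients polynomial in $\delta$, such that:*

1. *for $\omega\in\Omega$, the polynomial $\varphi_\delta(\omega)$ is identically zero if and only if $\omega\in\mathcal K_1$;*
2. *$\varphi_\delta(\Delta(\delta)\omega)=0$ for all $\omega\in\mathcal K_2$ and all $\delta$.*

*If the given subspaces are defined over $\mathbb Q$, these objects can be chosen over $\mathbb Q$.*

*Proof.* By (18), a generic $\mathcal K_1\subseteq\Omega_U$ of dimension $\eta-\rho$ meets every $\mathcal Z_k$ only at zero. Let $\Theta=\Delta(1,2,\dots,M)$, and let $\mathcal C$ be the Zariski closure of

$$\{(tI-\Theta)a:\ t\in\mathbb C,\ a\in\mathcal K_1\otimes\mathbb C\}.$$

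This cone has dimension at most $\eta-\rho+1\le\eta$. A generic subspace of codimension $\eta$ in $\Omega$ meets a given cone of dimension at most $\eta$ only at zero. We can therefore choose $\mathcal K_2$ of codimension $\eta$ whose complexification meets each of $\mathcal C$, $\Omega_U$ and $\Omega\cap\mathcal Z_k$ only at zero. In particular, $\mathcal K_2$ is a complement of $\Omega_U$. Both choices are Zariski-open conditions on a Grassmannian, so they can be made over $\mathbb Q$ in the rational case.

Let $\mathbb F=\mathbb R(\delta)$ be the field of rational functions, and consider the $\mathbb F$-subspace

$$\mathcal L=(\mathcal K_1\otimes\mathbb F)+\Delta(\delta)(\mathcal K_2\otimes\mathbb F).$$

We claim that every constant vector $\omega\in\mathcal L$ belongs to $\mathcal K_1$.

Put $\sigma_k=1/\delta_k$, and let $\pi$ be the projection from $\mathcal Z$ onto $\mathcal Z/\mathcal K_2$. Since $\omega\in\mathcal L$, there is a vector $a(\sigma)\in\mathcal K_1\otimes\mathbb F$ with

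$$\Gamma(\sigma)a(\sigma)=\pi\Delta(\sigma)\omega,\qquad\text{where }\Gamma(\sigma)=\pi\Delta(\sigma)|_{\mathcal K_1}. \tag{19}$$

We show that $a$ is constant. This is clear if $\mathcal K_1=0$, so suppose otherwise.

Consider the complex plane spanned by $(1,\dots,1)$ and $(1,2,\dots,M)$. At each nonzero point of this plane, $\Delta(\sigma)$ is a nonzero multiple of $I$ or of $tI-\Theta$ for some $t$. In the first case, $\Gamma(\sigma)$ is injective because $\mathcal K_1\cap\mathcal K_2=0$. In the second case, the kernel of $tI-\Theta$ is zero or one of the $\mathcal Z_k$, so this operator is injective on $\mathcal K_1$. It maps $\mathcal K_1$ into $\mathcal C$, which meets $\mathcal K_2$ only at zero. So $\Gamma(\sigma)$ is again injective.

The maximal minors of $\Gamma$ are homogeneous polynomials. A nonconstant common factor would be homogeneous and would vanish at some nonzero point of this plane, contradicting injectivity. Hence they have no such factor. By Cramer's rule applied to (19), the common denominator of $a$ divides every maximal minor. Thus $a$ is a polynomial. The solution of (19) is unique and both sides are linear in $\sigma$ for fixed $a$, so $a$ is homogeneous of degree zero. It is therefore constant.

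Now (19) says that $\Delta(\sigma)(\omega-a)\in\mathcal K_2$ for all $\sigma$. Each component of $\omega-a$ therefore lies in $\mathcal K_2\cap\mathcal Z_k=0$. Hence $\omega=a\in\mathcal K_1$, which proves the claim.

Take a basis $\varphi^{(1)},\varphi^{(2)},\dots$ of the annihilator of $\mathcal L$, and clear denominators. Choose an integer $j$ larger than the degrees of all their coefficients, and set $\varphi_\delta=\sum_i\delta_1^{ij}\varphi^{(i)}$. This functional annihilates $\mathcal L$, which gives property 2 and one direction of property 1. For a constant vector $\omega$, different terms of $\varphi_\delta(\omega)$ have no monomial in common. If their sum vanishes, each $\varphi^{(i)}(\omega)$ vanishes, so $\omega\in\mathcal L$. The claim then gives $\omega\in\mathcal K_1$. In the rational case, the same construction works over $\mathbb Q(\delta)$. ∎

Let $d$ and $b$ satisfy the conditions of Theorem 1. Apply Lemma 5 with $\kappa=|V|+1$, and put $\mathcal Z_k=\mathbb R^r$.

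Fix a relay $k$. By (3) and (5), $d+b$ fits the vector with $x_k=b(V)$ and all other entries infinite. Hence $\omega\mapsto(A_j\omega)_{j\in T}$ is injective, and we identify $\Omega$ with its image in $\mathcal Z$. On $\Omega\cap\mathcal Z_k$ the other relays see zero, so

$$\dim(\Omega\cap\mathcal Z_k)\le\lceil\theta\mu\,b(V)\rceil+\kappa\le\theta\mu\,b(V)-|V|+M\kappa\le\eta.$$

By (3) and (4), $b$ fits the vector with $x_k=1-d(V)$ and all other entries infinite. Hence

$$\dim(\Omega_U\cap\mathcal Z_k)\le\rho:=\min\{\eta,\ \lceil\theta\mu(1-d(V))\rceil+\kappa\}.$$

Thus Lemma 7 applies. For large $\mu$,

$$m:=\dim(\Omega/\mathcal K_1)=D+\rho\le\theta\mu+\kappa+1<\mu. \tag{20}$$

Put $\delta_k(t)=g_k(t)/h_k(t)$. In slot $t\in[1:m]$, relay $k$ applies the restriction of $\varphi_{\delta(t)}$ to $\mathcal Z_k$ to its vector, divides by $h_k(t)$, and transmits the result. Up to bounded errors,

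$$Y_1(t)=\varphi_{\delta(t)}(\omega),\qquad Y_2(t)=\varphi_{\delta(t)}\big(\Delta(\delta(t))\omega\big).$$

Choose a basis $\omega_1,\dots,\omega_m$ of $\Omega/\mathcal K_1$. By property 1, the polynomials $p_i(\delta)=\varphi_\delta(\omega_i)$ are linearly independent. Therefore $\det(p_i(\delta(t)))_{i,t}$ is a nonzero polynomial in $\delta(1),\dots,\delta(m)$. These vectors have a joint density, so $\ker\mathbf H=\mathcal K_1\subseteq\Omega_U$ almost surely.

By property 2, $\mathbf G\mathcal K_2=0$. Since $\Omega=\Omega_U\oplus\mathcal K_2$, we have $\mathbf G\Omega=\mathbf G\Omega_U$. Lemma 6 completes the proof. ∎

### B. Proof for the achievability part of Theorem 2

Let $E<M$, and let $d$ and $b$ satisfy the conditions of Theorem 2. Apply Lemma 5 with $\kappa=|V|+E$. Put $m=\lceil\theta\mu\rceil+\kappa$, which is at most $\mu$ for large $\mu$. Keep only the first $m$ rows of each $A_k$. By (7) and $M\ge E+1$,

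$$\eta\ge\theta\mu E-|V|+M\kappa\ge Em. \tag{21}$$

By (3) and (6), $d+b$ fits the all-one vector. Hence the maps $A_k$ are jointly injective on $\Omega$.

For each $k$, the vector $b$ also fits the vector with $x_k=1-d(V)$ and all other entries one. Since $\lceil\theta\mu(1-d(V))\rceil+\kappa\le m-D$, we obtain the following fact. On $\Omega_U$, each of the last $D$ rows of $A_k$ is a linear combination of its first $m-D$ rows and the rows of the other $A_j$.

Consider the space of tuples of row vectors

$$\mathcal R=\Big\{(y_1,\dots,y_M)\in(\mathbb R^m)^M:\ \sum_ky_kA_k\text{ vanishes on }\Omega_U\Big\}.$$

By joint injectivity, the map $y\mapsto\sum_ky_kA_k$ sends $\mathcal R$ onto the dual of $\Omega_W$, so it has rank $D$. By the fact above, each projection $y\mapsto y_k$ has rank at least $D$ on $\mathcal R$. Thus $D$ generic elements of $\mathcal R$ have independent images under all of these $M+1$ maps.

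Use their $k$-th components as the first $D$ rows of an invertible $m\times m$ matrix $L_k$, and define the share $\xi_k=L_kA_k\omega$. The first $D$ coordinates of $\sum_k\xi_k$ are an invertible linear function of $w$ alone. Moreover, as $\omega$ ranges over $\Omega_U$, the tuple $(\xi_1,\dots,\xi_M)$ ranges over a space $\mathcal U$ of dimension $\eta$.

Let $\Phi$ be a generic $m\times m$ matrix with rows $\phi_1,\dots,\phi_m$. In slot $t$, relay $k$ transmits $\phi_t\xi_k/h_k(t)$, computed from its own vector. Then $\mathbf H\omega=\Phi\sum_k\xi_k$, so $\ker\mathbf H\subseteq\Omega_U$.

To verify secrecy, let $\mathcal F_t$ be the span of the $M$ functionals $\xi\mapsto\phi_t\xi_k$ on $\mathcal U$. The function $f(I)=\dim\sum_{t\in I}\mathcal F_t$ is submodular, and $f([1:m])=\eta$. Since $\Phi$ is generic, $f(I)$ depends only on $|I|$. It is therefore concave in $|I|$, and (21) gives

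$$f(I)\ge|I|\eta/m\ge E|I|\qquad\text{for all }I\subseteq[1:m].$$

Rado's theorem [21] states that a finite family of subspaces has linearly independent representatives if every $j$ of its members span a space of dimension at least $j$. Apply it with each $\mathcal F_t$ repeated $E$ times. We obtain vectors $\chi_k(t)\in\mathbb R^E$ for which the map

$$\xi\longmapsto\Big(\sum_k\chi_k(t)\,\phi_t\xi_k\Big)_{t\le m}$$

sends $\mathcal U$ onto $\mathbb R^{Em}$. Surjectivity holds outside the zero set of a nonzero polynomial in the $\chi_k(t)$. At the eavesdropper, $\chi_k(t)=g_k(t)/h_k(t)$, and these vectors have a joint density. Hence $\mathbf G\Omega_U=\mathbb R^{Em}=\mathbf G\Omega$ almost surely. Lemma 6 completes the proof. ∎

## VI. Extension to Fixed Channel Gains

For a wired backhaul, Theorem 1 does not require fading. The same beamformer can be used with real interference alignment [22].

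**Theorem 3.** *Suppose that the backhaul consists of noiseless links and that $E=1$. Let the gains $h_k,g_k$ be constant in time and known. For almost every choice of the gains, the secure d.o.f. region is the one given in Theorem 1.*

*Proof.* Section IV-A uses only the bounds on the magnitudes of the gains, so the converse is unchanged.

For achievability, we use the following consequence of the theorem of Kleinbock and Margulis [23]. If $p_1,\dots,p_m$ are linearly independent real polynomials, then for almost every $\delta$ there is $c_\delta>0$ such that

$$\Big|\sum_ij_ip_i(\delta)\Big|\ge c_\delta\|j\|_\infty^{-m+1/2}\qquad\text{for all nonzero }j\in\mathbb Z^m. \tag{22}$$

The backhaul code of Lemma 5 now has integer coefficients and delivers $A_k\omega$ exactly. Run it once per channel use, with a prime $q\in[P^{\theta/(2\mu)},2P^{\theta/(2\mu)}]$. Link $e$ then carries at most $\theta\alpha_e\psi+O(1)$ bits per use, and it carries nothing if $\alpha_e=0$.

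Choose the objects in Lemma 7 over $\mathbb Q$, and put $\delta_k=g_k/h_k$. Relay $k$ transmits $q^{\mu-1}\varphi_\delta(A_k\omega)/h_k$, which has power $O(P^\theta)$.

Take $\omega_1,\dots,\omega_m$ to be a basis of the image of the integer lattice in $\Omega/\mathcal K_1$, and put $p_i(\delta)=\varphi_\delta(\omega_i)$. The destination receives $q^{\mu-1}\sum_ij_ip_i(\delta)+N_1$, where the integers $j_i$ are $O(q)$ and determine $w$. By (20) and (22), the minimum distance of this constellation is at least a constant times $q^{1/2}$. Fano's inequality gives $H(w\mid Y_1)=o(\log P)$.

The eavesdropper's signal depends on $\omega$ only through its projection onto $\Omega_U$ along $\mathcal K_2$. This projection is $u+Cw$ for a fixed rational matrix $C$, and it takes $O(q^\eta)$ values. Hence $I(w;Y_2)\le H(u+Cw)-H(u)=O(1)$.

Lemma 4 now gives $\theta D_v/\mu$ secure d.o.f. to node $v$. Countably many choices of $(d,b,\theta,\mu)$ suffice to approach every point of the region, so the exceptional gains form a null set. ∎

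## VII. Conclusion

We determined the secure d.o.f. region of an arbitrary relay network whose last multiple access hop is overheard. The result covers a known single-antenna eavesdropper and an unknown eavesdropper with any number of antennas. In both cases, the optimal use of artificial noise is a multicast problem: apart from what the destination can tolerate, the noise must be recoverable after any one relay is removed. A generic linear network code meets all of these demands at once, and the converse shows that no other code achieves a larger secure d.o.f.

Our proofs do not cover a multi-antenna destination, or a multi-antenna eavesdropper whose channel is known. In those settings, the possible alignments are not described by the dimensions in (18) alone. The converse of Theorem 2 also uses independent fading over time, so it does not apply to fixed unknown gains. Finally, it would be interesting to know for which networks a similar characterization holds when several hops are overheard.
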